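# Exact results on the coexistence of band Jahn-Teller distortion and superconductivity in correlated systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slave boson mean field model of a doubly degenerate band with band Jahn-Teller (BJT) coupling and superconductivity (SC), so far solved numerically, is treated analytically. For a class of peaked densities of states, the free energy at half filling is proved to be strictly convex in the squares of the two order parameters, at every temperature and coupling strength. Metastable states and first order transitions are then impossible, and a window of coexistence always exists below the bare SC transition. A second inequality shows that the strain is largest exactly at $T_c$ and fixes the sequence of phases on cooling. The half filled solution bounds the distorted region at all dopings. The rule that the highest $T_c$ occurs where the distortion ends is proved in the weak coupling limit. It is shown to fail for weak pairing whenever the parent system is a Jahn-Teller insulator. For d-wave pairing the convexity survives, but the arrest of the strain need not.

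**PACS No.: 74.25.Dw; 74.20.Fg; 71.70.Ej**

A metal whose Fermi level (FL) lies in an orbitally degenerate band can lower its energy by straining the lattice or by forming Cooper pairs. Both processes draw on the states near the FL, and their competition has been discussed since the work on the A15 compounds [1]. Ghosh, Mitra, Behera and Ghatak [2] solved a correlated two band model of it numerically, extending an earlier study [3]. They found that distortion lowers $T_c$, that SC arrests the strain, and that $T_c$ peaks at the doping where the distortion disappears. They also reported a regime in which the two orders alternate with temperature.

Later work has dealt mostly with the related nematic problem. In the normal state, the weak coupling limit near a van Hove singularity has been solved, and the transition is first order at the edges of the ordered region [4]. With pairing included, numerical solutions show coexistence, re-entrance and transitions of either order [5,6]. Expansions near $T_c$ show that the orders may compete or cooperate according to the gap anisotropy [7]. Rigorous results exist for SC alone, such as uniqueness through convexity in Eliashberg theory and a first order transition under spin imbalance [8]. We know of none that decides, for the two coupled orders at arbitrary coupling, whether the solution is unique or which way the strain moves throughout the SC phase. In this paper we prove two inequalities that settle these questions at and near half filling, and we then use them to study the doping dependence.

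The Hamiltonian of Ref. [2] is, apart from c-numbers,

$$H=\sum_{k\sigma\alpha}\big[\tilde q\epsilon_k-\mu+U'n_{\bar\alpha}-(-1)^\alpha Ge\big]\hat n_{k\sigma\alpha}+\tfrac12ce^2+\sum_{k\alpha}\big(\Delta c^\dagger_{k\alpha\uparrow}c^\dagger_{-k\alpha\downarrow}+{\rm h.c.}\big).\tag{1}$$

Here $e$ is the strain and $n_{\bar\alpha}$ is the occupation of the other orbital. The intraorbital repulsion enters through the Kotliar-Ruckenstein factor $\tilde q$ [9], which, as in Ref. [2], does not depend on $e$, $\Delta$ or $T$. The pairing interaction $V$ acts over the whole band. There are $2-\delta$ electrons per site, with $0\le\delta<2$, and only homogeneous states are considered. We write

$$\nu_{1,2}=n_{1,2}-1=-\delta/2\mp p,\qquad g=2G^2/c+U',\qquad\lambda=V\tilde q^2 .$$

In equilibrium $e=2Gp/c$, and the bands are split by $2x=2gp$.

Let $N(\epsilon)$ be the normalized density of states (DOS) of $\tilde q\epsilon_k$, taken to be even and of half width $B$. For a band whose FL lies at $m$, put $X=m^2$, $Y=\Delta^2$ and

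$$P(X,Y,T)=2T\int d\epsilon\,N(\epsilon)\ln\Big(2\cosh\frac E{2T}\Big),\qquad E^2=(\epsilon-m)^2+Y.\tag{2}$$

Then $\nu=\partial P/\partial m$. Up to a constant, the free energy is

$$F=f(\nu_1,Y)+f(\nu_2,Y)+Y/\lambda-gp^2,\qquad f(\nu,Y)=\sup_m\,[m\nu-P(m^2,Y)].\tag{3}$$

An equilibrium state is a global minimum of $F$. Writing $-gp^2=\min_x(x^2/g-2xp)$ and eliminating $p$ gives the equivalent functional

$$\Phi=\frac{x^2}g+\frac Y\lambda-2P^\delta(x^2,Y),\qquad 2P^\delta=\min_\mu\Big[\mu\delta+\sum_\pm P\big((\mu\pm x)^2,Y\big)\Big].\tag{4}$$

At half filling $P^\delta=P$ and $X=x^2$. With subscripts denoting derivatives, the conditions for a minimum are then

$$2gP_X\le1,\qquad2\lambda P_Y\le1.\tag{5}$$

Equality holds in the first if $X>0$ and in the second if $Y>0$. These equalities are the strain and gap equations.

Two properties of the DOS will be assumed.

(A) $N$ is a superposition, with non-negative weights, of semicircles $\sqrt{W^2-\epsilon^2}$ with $W\le B$.

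(B) $N$ is smooth on $(0,B)$ and vanishes continuously at $B$. On this interval $\eta=-N'/N$ is positive and convex, and $\epsilon\eta$ is non-decreasing.

Property (A) holds whenever $N$ is a convex function of $\epsilon^2$ vanishing at the edge. Such a function is a superposition of parabolas $(b^2-\epsilon^2)_+$, and

$$(b^2-\epsilon^2)_+=\frac2\pi\int_0^{b^2}(W^2-\epsilon^2)_+^{1/2}\,(b^2-W^2)^{-1/2}\,dW^2 .$$

The DOS used in Ref. [2] is

$$N(\epsilon)=N_0\sqrt{1-|\epsilon|/B}\;\ln\frac{B^2}{\epsilon^2}=2N_0\sum_{j\ge1}\frac{(1-|\epsilon|/B)^{j+1/2}}j .\tag{6}$$

It is convex and decreasing in $|\epsilon|$, hence convex in $\epsilon^2$. It also obeys (B), since $\eta=1/[2(B-\epsilon)]+1/[\epsilon\ln(B/\epsilon)]$ and each term is the reciprocal of a positive concave function. Semicircular, parabolic and triangular bands have both properties as well.

The first inequality controls the competition between the two orders.

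**(I)** *Under (A), for all $X,Y\ge0$ and $T>0$,*

$$P_{XX},\ P_{XY},\ P_{YY}<0,\qquad D\equiv P_{XX}P_{YY}-P_{XY}^2>0.\tag{7}$$

To prove it, let $\omega_n=(2n+1)\pi T$. The product formula for $\cosh$ gives

$$P=2T\ln2+2T\sum_{n\ge0}\big[L(X,Y+\omega_n^2)-\ln\omega_n^2\big],\qquad L(X,A)=\int N\ln[(\epsilon-m)^2+A]\,d\epsilon .$$

Take first a single normalized semicircle, and use the elliptic coordinates $m+i\sqrt A=W\cosh(t+i\varphi)$ with $t>0$. The classical formula $\int N\,d\epsilon/(m+i\sqrt A-\epsilon)=(2/W)\exp(-t-i\varphi)$ yields

$$L_X=\frac2{W^2}(1-\tanh t),\qquad L_A=\frac2{W^2}(\coth t-1),\qquad\frac X{\cosh^2t}+\frac A{\sinh^2t}=W^2 .$$

Both derivatives depend on $t$ alone. The last relation gives $\nabla t=\mathbf a/J$, where

$$\mathbf a=(\cosh^{-2}t,\ \sinh^{-2}t),\qquad J=\frac{2X\sinh t}{\cosh^3t}+\frac{2A\cosh t}{\sinh^3t}>0 .$$

The Hessian of $L$ is therefore $-2\,\mathbf a\mathbf a^{\mathsf T}/(W^2J)$, which is negative semidefinite with negative entries. Since $t$ increases strictly with $A$, different $\omega_n$ give non-parallel vectors $\mathbf a$, so the sum over $n$ is negative definite. Superposing semicircles preserves these properties, and (7) follows.

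Near a multicritical point, $D>0$ is the familiar Ginzburg-Landau condition for coexistence (see, e.g., [7]). Equation (7) establishes it for order parameters of any size. Some assumption on the DOS is necessary. For a rectangular DOS at $X=Y=0$ and $T\ll B$, $P_{XX}$ is exponentially small, $P_{YY}=O(T^{-2})$ and $P_{XY}\to-1/(4B^3)$, so that $D<0$.

The second inequality controls the temperature dependence.

**(II)** *Under (A) and (B), for all $X,Y\ge0$ and $T>0$,*

$$P_{XT},\ P_{YT}<0,\qquad P_{XY}P_{YT}>P_{XT}P_{YY},\qquad P_{XX}P_{YT}>P_{XY}P_{XT}.\tag{8}$$

The last inequality follows from the others and (7). For the rest, we use Poisson summation to write

$$K\equiv\frac{\tanh(E/2T)}{2E}=\int_0^\infty\theta(s)\,e^{-sE^2}ds,\qquad\theta=2T\sum_{n\ge0}e^{-s\omega_n^2}=\frac{\vartheta_4(y)}{\sqrt{4\pi s}},$$

where $y=1/(4\pi sT^2)$ and $\vartheta_4(y)=\sum_{j\in\mathbb Z}(-1)^je^{-\pi j^2y}$. Then $\partial_T\theta=-s\theta h$, with $h=8\pi T\,y^2\vartheta_4'/\vartheta_4$. The product formula for $\vartheta_4$ shows that $h>0$. Ernvall-Hytönen and Vesalainen [10] proved that $y^2\vartheta_4'/\vartheta_4$ is strictly decreasing for all $y>0$. Hence $h$ increases strictly with $s$.

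Let $\langle\cdot\rangle$ be the average with weight $N(\epsilon)e^{-s(\epsilon-m)^2}$, and let $I(s)$ be the total weight. Put $M=\langle\epsilon\rangle$ and $\kappa(s)=1-M/m$. Differentiation of (2) gives $P_Y=\int\theta Ie^{-sY}ds$ and $P_X=\int\kappa\,\theta Ie^{-sY}ds$. With the positive measure $d\rho=s\theta Ie^{-sY}ds$,

$$-P_{YY}=\int d\rho,\quad-P_{XY}=\int\kappa\,d\rho,\quad-P_{YT}=\int h\,d\rho,\quad-P_{XT}=\int h\kappa\,d\rho .$$

By Chebyshev's covariance inequality, it suffices to show that $\kappa$ is positive, non-increasing and not constant.

Let $m>0$. For any polynomial $Q$, integration by parts gives

$$\langle\eta Q\rangle=\langle Q'\rangle-2s\langle(\epsilon-m)Q\rangle ,\tag{9}$$

with a principal value at $\epsilon=0$. Since $\eta$ is odd and the weight favors $\epsilon>0$, we have $M>0$ and $2s(m-M)=\langle\eta\rangle>0$. Thus $0<\kappa<1$ for $s>0$, while $\kappa(0)=1$.

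It remains to show that $M$ increases with $s$. In terms of the central moments $v_j=\langle(\epsilon-M)^j\rangle$,

$$dM/ds=2(m-M)v_2-v_3 .\tag{10}$$

Put $b=2sm-M/v_2$ and $\zeta=2sm$. There are two cases.

Suppose $b>0$. Equation (9) with $Q=\epsilon(\epsilon-M)$ turns (10) into

$$2s\,dM/ds=bv_2+\langle\epsilon\eta\,(\epsilon-M)\rangle .$$

At fixed $|\epsilon|$ the mean of $\epsilon$ is $|\epsilon|\tanh\zeta|\epsilon|$. The last term is therefore the covariance of two non-decreasing functions of $|\epsilon|$, and is non-negative.

Suppose $b\le0$, and define $R=\eta-(1/v_2-2s)\epsilon-b$. By (9), $\langle R\rangle=\langle R\epsilon\rangle=0$ and $\langle R\epsilon^2\rangle=-v_3/v_2$. As $R$ is convex on $(0,B)$, there are points $0\le\epsilon_1\le\epsilon_2\le B$ such that $R\le0$ between them and $R\ge0$ on the rest of $(0,B)$.

The partial fraction expansion of $\epsilon\coth\zeta\epsilon$ shows that it is a positive, increasing, concave function of $\epsilon^2$. Let $c_0+c_2\epsilon^2$ be its chord through $\epsilon_1^2$ and $\epsilon_2^2$, or its tangent if these coincide. Then $c_0,c_2>0$. Take $Q=c_2\epsilon^2-\epsilon+c_0$ and fold the integral, using $R(-\epsilon)=-R(\epsilon)-2b$. Up to a positive factor, $\langle RQ\rangle$ equals

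$$\int_0^B Ne^{-s\epsilon^2}\Big\{R(\epsilon)\,\sinh(\zeta\epsilon)\,\big[c_0+c_2\epsilon^2-\epsilon\coth\zeta\epsilon\big]-b\,e^{-\zeta\epsilon}Q(-\epsilon)\Big\}d\epsilon .$$

The square bracket has the sign of $R$, and $Q(-\epsilon)>0$. Hence $-c_2v_3/v_2=\langle RQ\rangle\ge0$. So $v_3\le0$, and (10) is again positive.

For $m=0$, monotonicity follows by continuity, and $\kappa=1-2s\langle\epsilon^2\rangle=\langle\epsilon\eta\rangle$ again lies between 0 and 1. This proves (II).

We now turn to the thermal variation of the strain and the gap. Define the bare transition temperatures $T_s^0$ and $T_c^0$ by $2gP_X(0,0,T)=1$ and $2\lambda P_Y(0,0,T)=1$, with $T_s^0=0$ if the first equation has no root.

**(III)** *At half filling, for all $g,\lambda,T>0$, the following hold.*

*(a) $\Phi(X,Y)$ has exactly one local minimum, which depends continuously on $T$, $g$ and $\lambda$.*

*(b) For each $T<T_c^0$ the two orders coexist in a non-empty interval $g_1<g<g_2$. There, raising $g$ increases $x$ and lowers $\Delta$, while raising $\lambda$ does the opposite.*

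*(c) If $T_s^0\le T_c^0$, the lattice never distorts. Otherwise the phases met on cooling are*

$$\text{normal}\ \xrightarrow{\ T_s^0\ }\ \text{distorted}\ \xrightarrow{\ T_c<T_c^0\ }\ \text{distorted SC}\ \xrightarrow{\ T_r<T_c\ }\ \text{undistorted SC}.$$

*The last one or two steps may be absent, in which case the corresponding temperatures are set to zero. On cooling, the strain rises strictly down to $T_c$ and then falls strictly down to $T_r$. The gap rises strictly below $T_c$.*

Part (a) holds because $\Phi$ is strictly convex by (7) and grows at infinity.

For (b), the curve $2\lambda P_Y=1$ joins a point $(0,Y_0)$ to a point $(X_1,0)$, and along it $dP_X/dX=D/P_{YY}<0$. Hence $g_1=1/[2P_X(0,Y_0)]$ is smaller than $g_2=1/[2P_X(X_1,0)]$. The stated responses follow by differentiating (5) and using (7).

For (c), on the distorted normal branch ($Y=0$, $P_X$ fixed) we have $dX/dT=-P_{XT}/P_{XX}<0$ and

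$$\frac{dP_Y}{dT}=\frac{P_{XX}P_{YT}-P_{XY}P_{XT}}{P_{XX}}<0 .$$

So a normal state that has become unstable to pairing stays unstable on cooling. Also $T_c<T_c^0$, since $P_{XY}<0$. On the undistorted SC branch ($X=0$, $P_Y$ fixed) we have $dY/dT=-P_{YT}/P_{YY}<0$ and

$$\frac{dP_X}{dT}=\frac{P_{XT}P_{YY}-P_{XY}P_{YT}}{P_{YY}}>0 .\tag{11}$$

So an undistorted superconductor that is stable against strain stays stable on cooling. At all remaining temperatures both equalities in (5) hold, and

$$\frac{dX}{dT}=\frac{P_{XY}P_{YT}-P_{XT}P_{YY}}D>0,\qquad\frac{dY}{dT}=\frac{P_{XY}P_{XT}-P_{XX}P_{YT}}D<0 .\tag{12}$$

This completes the proof. By (11), the re-entrant step at $T_r>0$ does occur when $T_s^0$ is slightly above $T_c^0$. Re-entrance of this kind was seen numerically in Refs. [3,5].

Statements (a) and (c) persist at small doping. All solutions obey $|x|\le g$ and $\Delta\le\lambda$, and there is no order for $T>\max(g,\lambda)$. For any $T_1>0$, the function $P^\delta$ is analytic on the remaining compact set with $T\ge T_1$. The strict inequalities (7) and (8) therefore hold for $P^\delta$ when $\delta$ is below some $\delta_1>0$. In this range neither metastability nor an alternation of the two orders can occur above $T_1$. We have no numerical estimate of $\delta_1$, so this does not decide the particular filling at which alternation was reported in Ref. [2].

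Convexity also constrains the phase diagram at arbitrary doping. Let $p_0(T)\ge0$ be the equilibrium polarization at half filling, for the same $\tilde q$.

**(IV)** *Every equilibrium state with $\delta\ge2p_0(T)$ is undistorted. Hence, at fixed $\tilde q$, distortion occurs somewhere in the $(\delta,T)$ plane if and only if $T_s^0>T_c^0$. At every doping it is confined to $T_r<T<T_s^0$, where these temperatures are those of half filling.*

Being concave, $P$ is the infimum of its tangent planes $a_1X+a_2Y+a_3$, and these have $a_1>0$. Thus $f$ is the supremum of the functions $\nu^2/(4a_1)-a_2Y-a_3$, and is jointly convex in $Z=\nu^2$ and $Y$. Put $\psi(Z,Y)=f-gZ/2+Y/(2\lambda)$. Since $\nu_1^2+\nu_2^2=\delta^2/2+2p^2$,

$$F-\tfrac14g\delta^2=\psi(\nu_1^2,Y)+\psi(\nu_2^2,Y)\ \ge\ 2\Psi\big(\tfrac14\delta^2+p^2\big),\qquad\Psi(Z)=\min_Y\psi .\tag{13}$$

Equality is attained at $p=0$ for the best $Y$. The function $\Psi$ is convex and, by (IIIa), has its only minimum at $p_0^2$. It therefore increases strictly beyond that point, so $p=0$ is the only minimizer when $\delta/2\ge p_0$. The remaining claims follow from (IIIc).

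We next ask where $T_c$ is highest. We use the DOS (6) and take $\tilde q$ independent of doping, as in the weak correlation form $\tilde q=1-(U/U_c)^2$ of Ref. [2]. The *optimum* is a point of highest temperature in the closure of the SC region of the $(\delta,T)$ plane.

**(V)** *(a) For any couplings, the optimum lies at $\delta=0$ or in the closure of the distorted region.*

*(b) For sufficiently small $g$, and then sufficiently small $\lambda$, it lies on the undistorted side of a structural transition at which the strain jumps.*

*(c) For every $g>B$, it lies inside the distorted region when $\lambda$ is small. As $\lambda\to0$, the optimum doping tends to 1 and*

$$\ln(B/T_c)\le[1+o(1)]\,(\lambda N_0)^{-1/2}.\tag{14}$$

*Without distortion, $\ln(B/T_c)$ at this doping would be of order $1/\lambda$.*

For (a), an undistorted state superconducts exactly when $2\lambda P_Y(m^2,0,T)>1$, where $m$ is its normal state FL. Lowering $\delta$ lowers $|m|$ and raises $P_Y$, by (7). An optimum at $\delta>0$ with an undistorted neighborhood could therefore be improved.

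For (b) and (c), the gap equation forces $T,\Delta\le\lambda$ in any SC state. Also

$$0\le P(X,Y,T)-P(X,0,0)\le\Delta+2T\ln2 .$$

As $\lambda\to0$, SC equilibria thus approach normal ground states. These minimize $w(\nu_1)+w(\nu_2)$, where

$$w(0)=0,\qquad w'(\nu)=m(\nu)-g\nu,\qquad\nu=2\int_0^mN\,d\epsilon .$$

Let $m_1,m_2$ be the Fermi levels in the two bands. Uniformly for $m$ away from zero,

$$P_Y(m^2,Y,T)\le P_Y(m^2,0,T)=[N(m)+o(1)]\ln(B/T)\qquad(T\to0).\tag{15}$$

Unless some $m_\alpha$ vanishes, the optimum is therefore selected by the largest value of $N(m_1)+N(m_2)$.

To prove (b), let $p_0$ now be the normal ground state polarization at half filling. Put $x_0=gp_0$ and $\Lambda=1+\ln(B/x_0)$, which diverges as $g\to0$. From $\nu=4N_0m[1+\ln(B/|m|)]+O(m^2\ln|m|)$ we obtain, for bounded $y$,

$$\frac{m(p_0y)}{x_0}=y+\frac{y\ln|y|+o(1)}\Lambda,\qquad\frac{\Lambda\,w(p_0y)}{gp_0^2}\to\hat w(y)=\frac{y^2}4(\ln y^2-1).$$

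The second derivative also converges away from $y=0$. The function $\hat w$ is the weak coupling energy of Ref. [4].

Write $y=\delta/(2p_0)$ and $z=|p|/p_0$. Since $m(\nu)/\nu$ increases with $|\nu|$, $w$ is convex in $\nu^2$ and the argument of (13) applies. It shows that distorted ground states have $y<1$ and, because $\hat w(2)>0$, also $y^2+z^2<4$. They therefore converge to minimizers over $z$ of

$$\Gamma=\hat w(y+z)+\hat w(y-z)-2\hat w(y).$$

At a stationary point with $z>0$, put $r=y/z$. Then

$$2\ln z=-(1+r)\ln(1+r)-(1-r)\ln|1-r| ,$$

and for $r>0$ one finds $\Gamma=\tfrac12y^2\,\mathcal H(1/r)$, where

$$\mathcal H(u)=(1+u)\ln(1+u)+(1-u)\ln|1-u|-u^2 .$$

The function $\mathcal H$ is positive on $(0,1]$ by its power series. It is concave on $[1,5/3]$, and $\mathcal H(5/3)>0.1$. A distorted minimizer has $\Gamma\le0$, so it must have $r<3/5$. It follows that $z\le1$, $y<3/5$ and

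$$z^2-y^2=\Big(\frac{1-r}{1+r}\Big)^r>4^{-3/5}>0.43 .$$

An undistorted minimizer must satisfy $\Gamma\ge0$ at $z=y$. This gives $\ln y\ge\frac12-\ln4$, so that $\hat w''(y)=1+\ln y>0$.

For small $g$, every ground state is thus of one of two kinds. Either it is undistorted with $w''>0$, or it has $|p|>0.6\,p_0$ and $|m_1m_2|>0.42\,x_0^2$. The ground state at $y=3/5$ is of the first kind and has $m^2<0.37\,x_0^2$. In this range

$$N(m_1)+N(m_2)=2N_0\ln\big(B^2/|m_1m_2|\big)+o(1),$$

so the state at $y=3/5$ has a larger DOS than every distorted ground state.

Now fix $g$ and let $\lambda\to0$. By (15), the SC states at the optimum approach undistorted ground states. Near those, $f_{\nu\nu}\to1/(2N)>g$ uniformly, so $F$ is strictly convex in $p$ and $p=0$ exactly. By (a), distorted equilibria occur arbitrarily close to the optimum. They must be close to ground states of the second kind, so the strain jumps. This proves (b).

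To prove (c), note that convexity of $N$ gives $1-\nu\le N(m)(B-m)$ for $m>0$. Since $dm/d\nu=1/(2N)$, the ratio $(B-m)/\sqrt{1-\nu}$ is non-decreasing in $\nu$. At $\delta=1$ and $0<p<1/2$, therefore,

$$m(\tfrac12+p)-m(\tfrac12-p)\le B\Big(1-\sqrt{\frac{1-2p}{1+2p}}\Big)\le2Bp<2gp .$$

The energy decreases all the way to $p=1/2$, where band 1 is empty and band 2 is half filled.

In a normal equilibrium at $\delta=1$ and low $T$, we then have $m_2\to0$ and $m_1\to-g<-B$. So $n_1=-\nu_2$ is exponentially small in $1/T$, and $m_2=\nu_2/(2P_X)=o(T)$. The logarithmic peak gives $P_Y(m_2^2,0,T)\simeq N_0\ln^2(B/T)$, the usual van Hove enhancement [11]. The normal state is unstable once $\lambda P_Y>1$, which proves (14).

Comparison with (15) shows that the optimum must approach a ground state with one half filled band. The other band then has $|\nu|=\delta$. For $0<\delta<1$, stationarity would require $m(\delta)=g\delta$, which is impossible because $m(\nu)\le B\nu$. For $\delta=0$ the unpolarized state is not a minimum. Hence $\delta\to1$ and $|p|\to1/2$. The undistorted value of $T_c$ follows from (15), and (c) is proved.

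The two regimes have a simple interpretation. A weak distortion keeps both Fermi levels away from the peak of the DOS, so SC gains most when the distortion collapses. The condition $g>B$ means that the half filled normal ground state is a split band insulator. Doping then empties the lower band until its own peak reaches the FL, and the distortion raises $T_c$ by a factor that diverges as $\lambda\to0$. The rule of Refs. [2,3] for the optimum doping is thus a weak coupling property. Since the interorbital repulsion $U'$ adds directly to $g$, it can carry the system from one regime to the other. At half filling, by (IIIb), it always enhances the splitting and reduces the gap in the coexisting phase.

Finally, we consider the d-wave question left open in Ref. [2], in the separable model $\Delta_k=\Delta\gamma_k$. The bounded form factor $\gamma$ is distributed independently of $\epsilon$, with $\overline{\gamma^2}=1$. Then $P$ is replaced by $\overline{P(X,\gamma^2Y)}$, which still satisfies (7). Results (IIIa) and (IIIb), and the bound $\delta<2p_0(T)$ on the distorted region, therefore hold for any such gap.

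At $Y=0$, the only change in (11) and (12) is that $P_{YY}$ is multiplied by $\overline{\gamma^4}$. At half filling, the strain thus falls just below $T_c$ if

$$\mathcal R\equiv\frac{P_{XY}P_{YT}}{P_{XT}P_{YY}}>\overline{\gamma^4},\tag{16}$$

and rises if the inequality is reversed. Here $\mathcal R$ is evaluated with the isotropic $P$ at the transition, and $\mathcal R>1$ by (II).

At $X=0$ we have $P_X=\int(-\epsilon N')K\,d\epsilon$ and $P_Y=\int NK\,d\epsilon$. The kernels $K_Y$ and $K_T$ at $Y=0$ are concentrated on $|\epsilon|\sim T$. There the DOS (6) has $-\epsilon N'\simeq2N_0$ and $N\simeq2N_0\ln(B/T)$. Hence $P_{XY}/P_{YY}$ and $P_{XT}/P_{YT}$ both behave as $1/\ln(B/T)$, and $\mathcal R\to1$ as $T\to0$.

For $\gamma=\sqrt2\cos2\phi$ one has $\overline{\gamma^4}=3/2$, so (16) is reversed at weak pairing. If $T_s^0$ is slightly above $T_c^0$, the strain keeps growing just below $T_c$. If it is slightly below, the distortion first appears inside the SC phase. Both behaviors are forbidden for an isotropic gap by (IIIc).

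All these statements concern the mean field functional (3). The position of the optimum at intermediate coupling remains to be determined. It also remains to be seen whether the convexity survives when the slave boson amplitudes respond to the orbital polarization.
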